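# Sharp Error Bounds for the Alternating Direction Approximation of Diffusion Equations with Non-smooth Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order of convergence of the Peaceman–Rachford scheme for planar diffusion equations with non-smooth coefficients. The order is $2\gamma$ for $\gamma$-Hölder coefficients, $\gamma<1$, and one for coefficients that jump across a smooth curve. Both orders are optimal, and are twice what the locally one-dimensional scheme can attain. For arbitrary measurable coefficients we identify the worst-case error up to a logarithmic factor.

## 1. Introduction

### 1.1. Setting

Fix $T>0$ and write $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. We are concerned with the equation

$$\partial_tu=\partial_1(a_1\partial_1u)+\partial_2(a_2\partial_2u)+f\quad\text{on }[0,T]\times\mathbb T^2,\tag{1.1}$$

where $a_1(x),a_2(x)$ are measurable and lie between two positive constants.

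Let $H$ be the real space $L^2(\mathbb T^2)$ for the normalized Lebesgue measure, with product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. For $j=1,2$ and $v,\varphi$ in $V_j:=\{v\in H:\partial_jv\in H\}$, put

$$\mathfrak a_j(v,\varphi):=\langle a_j\partial_jv,\partial_j\varphi\rangle,\qquad [v]_j:=\mathfrak a_j(v,v)^{1/2},\qquad A_jv:=-\partial_j(a_j\partial_jv),$$

the last expression being a distribution. The operators $A_j$ and $A:=A_1+A_2$ are non-negative and self-adjoint on

$$D(A_j):=\{v\in V_j:A_jv\in H\},\qquad D(A):=\{z\in H^1:A_1z+A_2z\in H\}.$$

We set $\|z\|_A:=\|(1+A)z\|$. For $z\in D(A)$, the two terms $A_1z$ and $A_2z$ need not be functions.

Given $N\ge1$, let $\tau:=T/N$, $h:=\tau/2$, $t_n:=n\tau$ and $f^n:=f(t_n+h)$. The alternating direction scheme of Peaceman and Rachford [PR55] starts from $u^0=u(0)$ and computes $u^{n+1/2}\in V_1$ and $u^{n+1}\in V_2$ from

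$$\begin{aligned}(1+hA_1)u^{n+1/2}&=(1-hA_2)u^n+hf^n,\\ (1+hA_2)u^{n+1}&=(1-hA_1)u^{n+1/2}+hf^n.\end{aligned}\tag{1.2}$$

Each half step consists of one-dimensional problems only. The scheme is well defined whenever $u(0)\in D(A)$. Indeed, subtracting $u(0)$ from the iterates gives the same recursion with initial value $0$ and source $f-Au(0)\in H$. Its iterates lie alternately in $D(A_1)$ and $D(A_2)$. We study the error

$$\mathcal E(\tau):=\max_{0\le n\le N}\|u^n-u(t_n)\|.$$

For smooth problems $\mathcal E(\tau)$ is of order $\tau^2$. Stability and convergence for non-commuting operators were analysed by Hundsdorfer and Verwer [HV89], Schatzman [Sch99], Hansen and Ostermann [HO08], and Hansen and Henningsson [HH13, HH16]. These analyses apply the directional operators separately to the exact solution, and the local error involves the product $A_1A_2$. Lions and Mercier [LM79] obtained convergence for monotone operators, again on the basis of the operator sum. None of this applies when $u(t)\notin D(A_1)\cap D(A_2)$, which can happen as soon as the coefficients are less than Lipschitz. For interfaces, Li and Mayo [LiM94] and Zhao [Zh15] modify the scheme near the discontinuity. For Maxwell's equations, Zerulla [Ze22] treats media made of cuboids.

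Sums of quadratic forms have been studied for the Trotter product. There, the operator-norm rates of Ichinose et al. [ITTZ01, INZ04] require either a self-adjoint operator sum or an inclusion between the two form domains; see the survey [NSZ20]. The first condition may fail for (1.1), and the second always does. To our knowledge, no order of convergence was known for (1.2) with Hölder coefficients or with a general smooth interface.

We proceed as follows. For a sequence $(y^n)$ write

$$\dot y^n:=(y^{n+1}-y^n)/\tau,\qquad \bar y^n:=(y^{n+1}+y^n)/2,$$

and put $v^n:=u^{n+1/2}$. Adding and subtracting the two lines of (1.2) gives

$$\dot u^n+A_1v^n+A_2\bar u^n=f^n,\qquad v^n-\bar u^n=h^2A_2\dot u^n.\tag{1.3}$$

This is the Crank–Nicolson scheme, except that $A_1$ and $A_2$ act on two different functions. We regularize the fluxes $a_j\partial_ju$ and keep their total divergence unchanged. With a regularization length $\ell$ and $\gamma$-Hölder coefficients, this creates a residual of size $\ell^\gamma$ and replaces $A_ju$ by a function of size $\ell^{\gamma-1}$. Because of the factor $h^2$ in (1.3), the two effects balance at $\ell=\tau$, far below the diffusion length $\sqrt\tau$. We obtain an error $\tau^\gamma$ in the energy norm, and a duality argument squares it.

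Several ingredients are classical: the contraction of $(1+hA_2)u^n$ used in [LM79], equilibrated fluxes in the manner of Prager and Synge [PS47], Nirenberg's translation method [Ni55], and Aubin–Nitsche duality in its parabolic form [Th06].

### 1.2. Assumptions and Main Results

Two conditions are assumed throughout.

**(A1) (Ellipticity).** There is $\Lambda\ge1$ such that $\Lambda^{-1}\le a_j\le\Lambda$ for $j=1,2$.

**(A2) (Regularity in time).** We have $u\in C^3([0,T];H)$, $f\in C^2([0,T];H)$, $u(t)\in D(A)$ and $u'+Au=f$. We set

$$M:=\sum_{i=0}^3\sup_t\|u^{(i)}(t)\|+\sum_{i=0}^2\sup_t\|f^{(i)}(t)\|.$$

Condition (A2) holds if $f=0$ and $u(0)\in D(A^3)$. It also holds if $u(0)=0$, $f\in C^3([0,T];H)$ and $f(0)=f'(0)=0$. Since $Au=f-u'$, it implies $u\in C^2([0,T];D(A))$, with $\|u^{(i)}(t)\|_A\le M$ for $i\le2$.

We single out two classes of coefficients.

**(H) (Hölder coefficients).** For some $\gamma\in(0,1]$ and $\kappa<\infty$, we have $|a_j(x)-a_j(y)|\le\kappa|x-y|^\gamma$.

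**(PS) (Piecewise smooth coefficients).** A finite union $\Gamma$ of disjoint closed $C^2$ curves divides $\mathbb T^2$ into $C^2$ domains $O_1,\dots,O_m$. On each $O_i$, the coefficients agree with Lipschitz functions.

The letters $C,c$ stand for positive constants, not the same at each occurrence. They depend on $\Lambda$, on $T$, and on the data in (H) or (PS) when these are assumed. They never depend on $\tau$.

**Theorem 1 (Hölder coefficients).** *Under (H) with $\gamma<1$,*

$$\mathcal E(\tau)\le CM\tau^{2\gamma}.\tag{1.4}$$

*For $\gamma=1$ we have $\mathcal E(\tau)\le CM\tau^2(1+|\ln\tau|)$. For every $\gamma\in(0,1)$ there are coefficients $a_1=a_2$ satisfying (H), and a solution that is $C^\infty$ in $(t,x)$, such that $\mathcal E(\tau)\ge c\tau^{2\gamma}$ for all small $\tau$.*

**Remark 1.** Hölder exponent $1/2$ is thus enough for first order. Lipschitz coefficients give second order up to a logarithm, without any assumption on $A_1A_2u$.

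**Theorem 2 (Piecewise smooth coefficients).** *Under (PS),*

$$\mathcal E(\tau)\le CM\tau.\tag{1.5}$$

*There are a two-valued coefficient $a_1=a_2$ with straight interfaces, and a $C^\infty$ solution, such that $\mathcal E(\tau)\ge c\tau$ for all small $\tau$.*

Both results are instances of a description that holds for every medium. For $z\in D(A)$, let $q_j:=a_j\partial_jz$ and let $\hat q_j(k)$ be its Fourier coefficients. For $\ell>0$ define

$$\omega_\ell(z)^2:=\sum_{j=1}^2\sum_{k\in\mathbb Z^2}\min(1,\ell^2k_j^2)\,|\hat q_j(k)|^2,\qquad \Omega(\ell):=\sup_{\|z\|_A\le1}\omega_\ell(z).\tag{1.6}$$

So $\Omega$ measures the regularity of each flux in its own direction, for the stationary problem.

**Theorem 3 (Measurable coefficients).** *Assume only (A1). Let $\mathcal E^*(\tau)$ be the supremum of $\mathcal E(\tau)$ over all solutions satisfying (A2) with $M\le1$. Put $\varepsilon:=\Omega(\tau)+\tau$. Then*

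$$c\,\varepsilon^2\le\mathcal E^*(\tau)\le C\varepsilon^2(1+|\ln\varepsilon|).\tag{1.7}$$

**Remark 2.** The unit ball of $D(A)$ is compact in $H^1$. The seminorms $\omega_\ell$ are bounded by $C\|\cdot\|_{H^1}$ and decrease pointwise to zero as $\ell\to0$. Hence $\Omega(\ell)\to0$, and the scheme converges for all measurable coefficients.

**Remark 3.** We do not know whether the logarithm in (1.7) is needed. Our results concern the time discretization with two factors. The three-factor schemes used in dimension three are not covered.

### 1.3. On Some Consequences

#### 1.3.1. Comparison with the Locally One-dimensional Scheme

The locally one-dimensional scheme [Ya71] uses as many one-dimensional solves as (1.2). It reads

$$(1+\tau A_1)v^n=u^n+\tau f(t_{n+1}),\qquad (1+\tau A_2)u^{n+1}=v^n.\tag{1.8}$$

Its error $\mathcal E_{\rm LOD}(\tau)$ involves the modulus (1.6) at the much larger scale $\sqrt\tau$.

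**Proposition 1.** *Let $\|z\|_A=1$ and $u(t)=tz$. Then $\omega_{\sqrt\tau}(z)^2\le C(\mathcal E_{\rm LOD}(\tau)+\tau)$.*

On the examples of Theorems 1 and 2, this limits the order of (1.8) to $\gamma$ and $1/2$ respectively. The scheme (1.2) attains $2\gamma$ and $1$.

#### 1.3.2. Layered Media

If the coefficients are measurable functions of $x_2$ alone, then $\Omega(\tau)\le C\tau$ (Section 2.2), and the error is $O(\tau^2|\ln\tau|)$. If they are continuous functions of $x_1+x_2$, convergence can be arbitrarily slow (Section 3.4). The orientation of the layers is therefore decisive.

#### 1.3.3. Boundary Conditions

Consider $(0,\pi)^2$ with homogeneous Dirichlet or Neumann conditions. Extend the coefficients evenly in each variable, and the data oddly or evenly respectively. The iterates inherit these symmetries. So (1.4) holds on the square, and (1.5) holds there if the interfaces do not meet the boundary.

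Section 2 regularizes the fluxes and proves a stability estimate. Section 3 derives the theorems from two propositions. Their proofs, and that of Proposition 1, are in Section 4.

## 2. Regularization of the Fluxes and Stability Estimates

Throughout, we write

$$\mathcal N(z):=\omega_\tau(z)+\tau\|z\|_A,\qquad\text{so that}\qquad \mathcal N(z)\le\varepsilon\|z\|_A .$$

### 2.1. Regularization for Measurable Coefficients

**Lemma 1 (Regularized splitting).** *There are linear maps $B_1,B_2:D(A)\to H$, depending on $\tau$, with $B_1+B_2=A$ and the following property. For $z\in D(A)$ and $\varphi\in V_j$,*

$$h\|B_jz\|\le\mathcal N(z),\qquad |\mathfrak a_j(z,\varphi)-\langle B_jz,\varphi\rangle|\le\Lambda^{1/2}\mathcal N(z)\,[\varphi]_j.\tag{2.1}$$

*Proof.* Let $\Pi$ be the Fourier projection on $\{k:\min(|k_1|,|k_2|)\le1/\tau\}$. Define

$$B_2z:=\Pi A_2z,\qquad B_1z:=Az-B_2z=\Pi A_1z+(1-\Pi)Az.$$

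If $|k_2|\le1/\tau$, then $\tau|\widehat{A_2z}(k)|=\min(1,\tau|k_2|)|\hat q_2(k)|$. If $|k_1|\le1/\tau$, then

$$\tau|\widehat{A_2z}(k)|\le\min(1,\tau|k_1|)|\hat q_1(k)|+\tau|\widehat{Az}(k)|.$$

Hence $\tau\|B_2z\|\le\mathcal N(z)$ and $\tau\|B_1z\|\le2\mathcal N(z)$.

For smooth $\varphi$, and then by density on $V_j$,

$$\begin{aligned}\mathfrak a_2(z,\varphi)-\langle B_2z,\varphi\rangle&=\langle(1-\Pi)q_2,\partial_2\varphi\rangle,\\ \mathfrak a_1(z,\varphi)-\langle B_1z,\varphi\rangle&=\langle(1-\Pi)q_1,\partial_1\varphi\rangle-\langle Az,(1-\Pi)\varphi\rangle.\end{aligned}$$

On the range of $1-\Pi$, both $|k_1|$ and $|k_2|$ exceed $1/\tau$. Thus $\|(1-\Pi)q_j\|\le\omega_\tau(z)$ and $\|(1-\Pi)\varphi\|\le\tau\|\partial_1\varphi\|$. We conclude with $\|\partial_j\varphi\|\le\Lambda^{1/2}[\varphi]_j$. $\square$

We will also need an inequality in the opposite direction. For $y_j\in D(A_j)$, write $q_j=a_j\partial_j(z-y_j)+a_j\partial_jy_j$. In (1.6), bound the minimum by $1$ on the first part and by $\ell^2k_j^2$ on the second. This gives

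$$\omega_\ell(z)\le\sum_{j=1}^2\Big(\Lambda^{1/2}[z-y_j]_j+\ell\,\|A_jy_j\|\Big).\tag{2.2}$$

### 2.2. Control of the Modulus under (H)

Put $\delta_\xi g:=g(\cdot+\xi)-g$. For real $k$ we have $\tau^{-1}\int_0^\tau|e^{iks}-1|^2ds\ge c\min(1,\tau^2k^2)$. Parseval's identity therefore yields

$$\omega_\tau(z)\le C\max_j\sup_{|\xi|\le\tau}\|\delta_\xi q_j\|.\tag{2.3}$$

**Lemma 2.** *Under (H), $\ \omega_\tau(z)\le C\big(\tau^\gamma\|z\|_{H^1}+\tau\|z\|_A\big)$.*

*Proof.* For $\varphi\in H^1$,

$$\sum_j\langle\delta_\xi q_j,\partial_j\varphi\rangle=\langle Az,\delta_{-\xi}\varphi\rangle\le|\xi|\,\|Az\|\,\|\nabla\varphi\|.$$

Moreover $\delta_\xi q_j=a_j(\cdot+\xi)\partial_j\delta_\xi z+(\delta_\xi a_j)\partial_jz$. Taking $\varphi=\delta_\xi z$ and using (A1), we find

$$\|\nabla\delta_\xi z\|+\max_j\|\delta_\xi q_j\|\le C\Big(\max_j\|\delta_\xi a_j\|_\infty\|\nabla z\|+|\xi|\,\|Az\|\Big).\tag{2.4}$$

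The lemma follows from (2.3). $\square$

Inequality (2.4) uses only (A1). If the coefficients depend on $x_2$ alone, apply it with $\xi$ parallel to the first axis to get $\|\partial_1^2z\|\le C\|Az\|$. Then $A_1z=-a_1\partial_1^2z$ and $A_2z=Az-A_1z$ both have norm at most $C\|Az\|$. By (2.2) with $y_j=z$, we obtain $\Omega(\tau)\le C\tau$, as claimed in Section 1.3.2.

### 2.3. Control of the Modulus under (PS)

**Lemma 3.** *Under (PS), $\ \omega_\tau(z)\le C\big(\tau^{1/2}\|z\|_{H^1}^{1/2}\|z\|_A^{1/2}+\tau\|z\|_A\big)$.*

*Proof.* We use the classical regularity theorem for transmission problems [McL00, Theorem 4.20]. Under (PS), it shows that each $z\in D(A)$ belongs to $H^2(O_i)$, with norm at most $C\|z\|_A$.

Extending from each $O_i$, we may then write $q_j=\sum_i\mathbf 1_{O_i}Q_i$, with $\|Q_i\|\le C\|z\|_{H^1}$ and $\|Q_i\|_{H^1}\le C\|z\|_A$. Let $\Gamma_\tau$ be the $\tau$-neighbourhood of $\Gamma$. For $|\xi|\le\tau$,

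$$\|\delta_\xi(\mathbf 1_{O_i}Q_i)\|\le\tau\|\nabla Q_i\|+\|\mathbf 1_{\Gamma_\tau}Q_i\|.$$

Integrating the multiplicative trace inequality over the curves parallel to $\Gamma$ gives $\|\mathbf 1_{\Gamma_\tau}Q_i\|^2\le C\tau\|Q_i\|\,\|Q_i\|_{H^1}$ for small $\tau$. For $\tau$ bounded below this bound is trivial. Now apply (2.3). $\square$

### 2.4. Stability Estimates

For $y\in D(A_j)$ and $z\in D(A)$, Lemma 1 gives

$$\begin{aligned}\langle A_jy-B_jz,\,y-z\rangle&=[y-z]_j^2+\mathfrak a_j(z,y-z)-\langle B_jz,y-z\rangle\\&\ge\tfrac12[y-z]_j^2-\tfrac\Lambda2\,\mathcal N(z)^2.\end{aligned}\tag{2.5}$$

Define $\zeta_j^\pm(y,z):=y-z\pm h(A_jy-B_jz)$. Expanding the squares and using (2.5), we get

$$\|\zeta_j^-(y,z)\|^2\le\|\zeta_j^+(y,z)\|^2+2\Lambda h\,\mathcal N(z)^2,\tag{2.6}$$

$$\|y-z\|^2+h^2\|A_jy-B_jz\|^2\le\|\zeta_j^+(y,z)\|^2+\Lambda h\,\mathcal N(z)^2.\tag{2.7}$$

**Lemma 4 (Stability).** *Let $0\le m\le N$. Let $X\in C^2([0,t_m];H)\cap C^1([0,t_m];D(A))$, with $\|X\|_A$, $\|X'\|_A$ and $\|X''\|$ bounded by $M$. Suppose that $y^n\in D(A_2)$ and $y^{n+1/2}\in D(A_1)$ satisfy (1.2) for $n<m$, with $(X'+AX)(t_n+h)$ in place of $f^n$. Then, for $n\le m$,*

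$$\|y^n-X(t_n)\|+h\|A_2y^n\|\le C\Big(\|(1+hA_2)y^0-X(0)\|+\varepsilon M\Big).$$

*Proof.* Let $X_-,X_0,X_+$ be the values of $X$ at $t_n$, $t_n+h$, $t_{n+1}$, and let $X_0':=X'(t_n+h)$. The source equals $X_0'+B_1X_0+B_2X_0$. So the two lines of (1.2) become

$$\zeta_1^+(y^{n+1/2},X_0)=\zeta_2^-(y^n,X_-)+\rho_-,\qquad \zeta_2^+(y^{n+1},X_+)=\zeta_1^-(y^{n+1/2},X_0)+\rho_+,$$

where

$$\rho_\pm:=hX_0'\mp(X_\pm-X_0)+hB_2(X_0-X_\pm).$$

Taylor's formula and (2.1) give $\|\rho_\pm\|\le h^2M+h\varepsilon M\le2h\varepsilon M$.

Let $Z_i$ be the norm of $\zeta^+$ after $i$ half steps. By (2.6),

$$Z_{i+1}\le(Z_i^2+2\Lambda h\varepsilon^2M^2)^{1/2}+2h\varepsilon M.$$

By induction, $Z_i\le(Z_0^2+2\Lambda ih\varepsilon^2M^2)^{1/2}+2ih\varepsilon M$. Since $ih\le T$, this is at most $Z_0+C\varepsilon M$. It remains to apply (2.7) and the bound $h\|B_2X(t)\|\le\varepsilon M$. $\square$

## 3. Error Analysis and Proofs of the Theorems

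### 3.1. Outline and Key Propositions

Replacing $(u,f)$ by $(u-u(0),f-Au(0))$ leaves the error unchanged and multiplies $M$ by at most a constant. We therefore assume $u(0)=0$, so that $u^n\in D(A_2)$ and $v^n\in D(A_1)$. Put

$$U^n:=u(t_n),\qquad e^n:=u^n-U^n,\qquad \beta^n:=A_2u^n,\qquad \psi^n:=v^n-\bar U^n.$$

The truncation error $r^n:=\dot U^n+A\bar U^n-f^n$ satisfies $\|r^n\|\le C\tau^2M$ by (A2). From (1.3),

$$\dot e^n+r^n+A_1v^n+A_2\bar u^n=A\bar U^n,\qquad \psi^n-\bar e^n=h^2\dot\beta^n.\tag{3.1}$$

The upper bounds rest on an estimate of size $\varepsilon$ that holds at each time step.

**Proposition 2 (Energy error).** *For $0\le n<N$,*

$$\|e^{n+1}\|+\|\dot e^n\|+h\|\dot\beta^n\|+[\psi^n]_1+[\bar e^n]_2\le C\varepsilon M.$$

The lower bounds rest on an inverse estimate.

**Proposition 3 (The error controls the fluxes).** *Let $\|z\|_A=1$ and $u(t)=tz$. Then $\omega_\tau(z)^2\le C(\mathcal E(\tau)+\tau^2)$.*

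Both are proved in Section 4.

### 3.2. The Duality Estimate

Test (3.1) with $\varphi\in D(A)$:

$$\langle\dot e^n+r^n,\varphi\rangle+\mathfrak a_1(\psi^n,\varphi)+\mathfrak a_2(\bar e^n,\varphi)=0.$$

We now apply Lemma 1 to the test function. Up to a remainder bounded by $C\mathcal N(\varphi)([\psi^n]_1+[\bar e^n]_2)$, the last two terms equal

$$\langle\psi^n,B_1\varphi\rangle+\langle\bar e^n,B_2\varphi\rangle=\langle\bar e^n,A\varphi\rangle+\langle h\dot\beta^n,hB_1\varphi\rangle.$$

Also $|\langle r^n,\varphi\rangle|\le C\tau^2M\|\varphi\|\le C\varepsilon M\mathcal N(\varphi)$. Proposition 2 and (2.1) thus give

$$\big|\langle\dot e^n,\varphi\rangle+\langle\bar e^n,A\varphi\rangle\big|\le C\varepsilon M\,\mathcal N(\varphi).\tag{3.2}$$

If $\varepsilon>1/2$, Proposition 2 already gives $\mathcal E(\tau)\le C\varepsilon^2M$. Assume $\varepsilon\le1/2$. Let $P$ be the spectral projection of $A$ on $[0,1/\varepsilon]$, and let $\|g\|\le1$.

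*High modes.* Take $\varphi=A^{-1}(1-P)g$ in (3.2). Then $\|\varphi\|\le\varepsilon$ and $\mathcal N(\varphi)\le2\varepsilon$, so that

$$|\langle\bar e^n,(1-P)g\rangle|\le\varepsilon\|\dot e^n\|+C\varepsilon^2M\le C\varepsilon^2M.$$

Since $e^{n+1}=\bar e^n+h\dot e^n$ and $h\le\varepsilon$, it follows that $\|(1-P)e^{n+1}\|\le C\varepsilon^2M$.

*Low modes.* Put $R:=(1-hA)(1+hA)^{-1}$ and $\varphi_l:=(1+hA)^{-1}R^lPg$. Then

$$\tau\big(\langle\dot e^k,\varphi_l\rangle+\langle\bar e^k,A\varphi_l\rangle\big)=\langle e^{k+1},R^lPg\rangle-\langle e^k,R^{l+1}Pg\rangle.$$

With $l=n-1-k$, the sum over $k<n$ telescopes to $\langle e^n,Pg\rangle$.

Applying (3.2) to each term and adding the high modes, we arrive at

$$\mathcal E(\tau)\le C\varepsilon M\Big(\varepsilon+\sup_{\|g\|\le1}\tau\sum_{l=0}^{N-1}\mathcal N(\varphi_l)\Big).\tag{3.3}$$

### 3.3. Proof of the Upper Bounds

For $0\le\mu\le1/\varepsilon$ we have $h\mu\le1$, and therefore $0\le(1-h\mu)/(1+h\mu)\le e^{-\tau\mu}$. Set $m_0:=1/\varepsilon$ and $m_l:=\min(1/\varepsilon,1/t_l)$ for $l\ge1$. The spectral theorem gives

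$$\|\varphi_l\|_A\le Cm_l,\qquad \|\varphi_l\|_{H^1}\le C\|(1+A)^{1/2}\varphi_l\|\le Cm_l^{1/2}.$$

Comparing with integrals and using $\tau\le\varepsilon$, we have for $0<s<1$

$$\tau\sum_{l<N}m_l\le C(1+|\ln\varepsilon|),\qquad \tau\sum_{l<N}m_l^s\le C_s.\tag{3.4}$$

*Theorem 3.* Insert $\mathcal N(\varphi_l)\le C\varepsilon m_l$ in (3.3) and use (3.4). This is the upper bound in (1.7).

*Theorem 1.* Lemma 2 gives $\tau\le\varepsilon\le C\tau^\gamma$, which settles the case $\gamma=1$ by Theorem 3. For $\gamma<1$ it also gives $\mathcal N(\varphi_l)\le C(\tau^\gamma m_l^{1/2}+\tau m_l)$. By (3.3) and (3.4),

$$\mathcal E(\tau)\le CM\tau^\gamma\big(\tau^\gamma+\tau(1+|\ln\tau|)\big)\le CM\tau^{2\gamma}.$$

*Theorem 2.* Lemma 3 gives $\varepsilon\le C\tau^{1/2}$ and $\mathcal N(\varphi_l)\le C(\tau^{1/2}m_l^{3/4}+\tau m_l)$. The same computation yields (1.5). $\square$

### 3.4. Proof of the Lower Bounds

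*Theorem 3.* The solutions in Proposition 3 have $M\le C$. Taking the supremum over $z$ gives $\Omega(\tau)^2\le C(\mathcal E^*(\tau)+\tau^2)$. For $u(t,x)=t^3$ the scheme reduces to the midpoint rule, whose error at time $T$ is $T\tau^2/4$. Hence $\tau^2\le C\mathcal E^*(\tau)$, and the lower bound in (1.7) follows.

*Theorems 1 and 2.* Let $a$ be $2\pi$-periodic, and take

$$a_1(x)=a_2(x)=a(x_1+x_2),\qquad z(x)=\cos(x_1-x_2),\qquad u(t,x)=tz(x).$$

Then $-q_1=q_2=a(x_1+x_2)\sin(x_1-x_2)$. The operator $\partial_1-\partial_2$ annihilates functions of $x_1+x_2$, so $Az=2a(x_1+x_2)z\in H$. Thus $z\in D(A)$, and $u$ satisfies (A2) with $f=z+tAz$.

Since $|\hat q_2(l-1,l+1)|=|\hat a(l)|/2$, we have

$$\omega_\ell(z)^2\ge\tfrac14\sum_{l\ge1/\ell}|\hat a(l)|^2.$$

After normalizing $z$, Propositions 3 and 1 give

$$\mathcal E(\tau)\ge c\sum_{l\ge1/\tau}|\hat a(l)|^2-C\tau^2,\qquad \mathcal E_{\rm LOD}(\tau)\ge c\sum_{l\ge1/\sqrt\tau}|\hat a(l)|^2-C\tau.\tag{3.5}$$

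For Theorem 1, choose the Weierstrass function

$$a(s)=1+\tfrac12(2^\gamma-1)\sum_{m\ge1}2^{-m\gamma}\cos(2^ms).$$

It is $\gamma$-Hölder and takes values in $[1/2,3/2]$. The first sum in (3.5) is at least $c\tau^{2\gamma}$ for small $\tau$.

For Theorem 2, choose $a=2$ on $(0,\pi)$ and $a=1$ on $(\pi,2\pi)$. Then $|\hat a(l)|=1/(\pi l)$ for odd $l>0$, and the first sum is at least $c\tau$.

The claims of Section 1.3.1 follow from the second inequality in (3.5).

*Slow convergence.* Let $\eta_N\to0$, where we may assume $\eta_N\ge1/N$. Choose increasing integers $N_m$ with $\sum_m\eta_{N_m}^{1/4}\le1/2$, and increasing integers $l_m\ge N_m/T$. The function $a(s)=1+\sum_m\eta_{N_m}^{1/4}\cos(l_ms)$ is continuous. By (3.5), $\mathcal E(T/N_m)\ge\eta_{N_m}$ for all large $m$. $\square$

## 4. Proofs of the Propositions

### 4.1. Proof of Proposition 2

Lemma 4 with $y=(u^n)$ and $X=u$ gives, for $n\le N$,

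$$\|e^n\|+h\|\beta^n\|\le C\varepsilon M.\tag{4.1}$$

Next take $y^n=\dot u^n$, $y^{n+1/2}=\dot v^n$ and $X(t)=(u(t+\tau)-u(t))/\tau$. By linearity and (A2), the hypotheses of Lemma 4 hold with $m=N-1$. We have to estimate the initial term.

Let $J:=(1+hA_1)^{-1}$ and $z_0:=u'(0)=f(0)$. Since $u^0=0$, the scheme gives $v^0=hJf^0$ and $(1+hA_2)u^1=2v^0$. Hence $(1+hA_2)y^0=Jf^0$. Both $f^0$ and $X(0)$ are within $hM$ of $z_0$.

Furthermore $\zeta_1^+(Jz_0,z_0)=-hB_1z_0$. By (2.7) and (2.1), $\|Jz_0-z_0\|\le C\varepsilon M$. Altogether $\|(1+hA_2)y^0-X(0)\|\le C\varepsilon M$, and Lemma 4 yields, for $n<N$,

$$\|\dot e^n\|+h\|\dot\beta^n\|\le C\varepsilon M.\tag{4.2}$$

It remains to bound the two seminorms. Put

$$\sigma_1:=A_1v^n-B_1\bar U^n,\qquad \sigma_2:=\bar\beta^n-B_2\bar U^n.$$

By (3.1), $\sigma_1+\sigma_2=-\dot e^n-r^n$. Adding (2.5) for $j=1,2$, we obtain

$$\begin{aligned}\tfrac12\big([\psi^n]_1^2+[\bar e^n]_2^2\big)-\Lambda\varepsilon^2M^2&\le\langle\sigma_1,\psi^n\rangle+\langle\sigma_2,\bar e^n\rangle\\&=-\langle\dot e^n+r^n,\psi^n\rangle-\langle h\sigma_2,h\dot\beta^n\rangle.\end{aligned}$$

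By (4.1), (4.2) and (2.1), each of $\dot e^n+r^n$, $\psi^n=\bar e^n+h^2\dot\beta^n$, $h\sigma_2$ and $h\dot\beta^n$ has norm at most $C\varepsilon M$. This completes the proof. $\square$

### 4.2. Proof of Proposition 3

We start with an identity. Suppose that $v\in D(A_1)$, $w\in D(A_2)$, $U\in D(A)$ and $p\in H$ satisfy $p+A_1v+A_2w=AU$. Testing this equation with $U$ gives

$$\mathfrak a_1(v-U,U)+\mathfrak a_2(w-U,U)=-\langle p,U\rangle.$$

Therefore

$$[v-U]_1^2+[w-U]_2^2=\langle A_1v,v-U\rangle+\langle A_2w,w-U\rangle+\langle p,U\rangle.$$

Substituting $A_1v=AU-p-A_2w$, we obtain

$$[v-U]_1^2+[w-U]_2^2+\langle p,v-U\rangle+\langle A_2w,v-w\rangle=\langle AU,v-U\rangle+\langle p,U\rangle.\tag{4.3}$$

Write $\mathcal E=\mathcal E(\tau)$. Since $\omega_\tau(z)\le C$, we may assume $\mathcal E\le1$. For $u(t)=tz$ we have $r^n=0$ and $\dot U^n=z$.

Apply (4.3) to (3.1), and put $G^n:=\frac12\|e^n\|^2+\frac12h^2\|\beta^n\|^2$. This gives

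$$[\psi^n]_1^2+[\bar e^n]_2^2+\dot G^n+h^2\langle\dot e^n,\dot\beta^n\rangle=\langle A\bar U^n,\bar e^n\rangle+h^2\langle A\bar U^n,\dot\beta^n\rangle+\langle\dot e^n,\bar U^n\rangle.$$

The last term on the left is bounded below, because

$$\langle\dot e^n,\dot\beta^n\rangle=\mathfrak a_2(\dot u^n,\dot u^n-z)\ge-\tfrac14[z]_2^2\ge-C.$$

Multiply by $\tau$ and sum over $n<m$. Let $b:=\max_n\|\beta^n\|$. Summation by parts gives

$$\tau\sum_{n<m}\langle\dot e^n,\bar U^n\rangle=\langle e^m,U^m\rangle-\tau\sum_{n<m}\langle\bar e^n,z\rangle\le C\mathcal E,$$

and in the same way $\tau\sum_{n<m}\langle A\bar U^n,\dot\beta^n\rangle\le Cb$. Since $G^0=0$, we find for all $m\le N$

$$\tau\sum_{n<m}\big([\psi^n]_1^2+[\bar e^n]_2^2\big)+\tfrac12h^2\|\beta^m\|^2\le C(\mathcal E+h^2+h^2b).$$

Choose first $m$ with $\|\beta^m\|=b$ and absorb the term $h^2b$. Then take $m=N$. We get

$$h^2b^2+\tau\sum_{n<N}\big([\psi^n]_1^2+[\bar e^n]_2^2\big)\le C(\mathcal E+\tau^2).\tag{4.4}$$

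Finally we average in time. We have $\tau\sum_{n<N}\bar U^n=\frac12T^2z$. Set

$$y_1:=\frac{2\tau}{T^2}\sum_{n<N}v^n\in D(A_1),\qquad y_2:=\frac{2\tau}{T^2}\sum_{n<N}\bar u^n\in D(A_2).$$

By (4.4), the quantities $[y_1-z]_1$, $[y_2-z]_2$ and $\tau\|A_2y_2\|$ are at most $C(\mathcal E+\tau^2)^{1/2}$. Summing (3.1) gives $A_1y_1+A_2y_2=Az-2T^{-2}e^N$. So the same bound holds for $\tau\|A_1y_1\|$. Inequality (2.2) with $\ell=\tau$ proves the proposition. $\square$

### 4.3. Proof of Proposition 1

Let $u^n,v^n$ now be given by (1.8), and keep the notation $U^n,e^n,\beta^n$. Write $\mathcal E=\mathcal E_{\rm LOD}(\tau)$. Again we may assume $\mathcal E\le1$. The scheme reads

$$\dot e^n+A_1v^n+A_2u^{n+1}=AU^{n+1},\qquad v^n-u^{n+1}=\tau\beta^{n+1}.$$

Apply (4.3) with $w=u^{n+1}$ and $U=U^{n+1}$, so that $v-U=e^{n+1}+\tau\beta^{n+1}$. We use the two inequalities

$$\langle\dot e^n,e^{n+1}+\tau\beta^{n+1}\rangle\ge\frac{\|e^{n+1}\|^2-\|e^n\|^2}{2\tau}-\frac\tau2\|\beta^{n+1}\|^2,$$

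$$\langle AU^{n+1},\tau\beta^{n+1}\rangle\le\frac\tau4\|\beta^{n+1}\|^2+C\tau.$$

Summing over $n$, with the same summation by parts as above, gives

$$\tau\sum_{n<N}\Big([v^n-U^{n+1}]_1^2+[e^{n+1}]_2^2+\frac\tau4\|\beta^{n+1}\|^2\Big)\le C(\mathcal E+\tau).$$

Let $\Theta:=\tau\sum_{n<N}t_{n+1}$, which lies in $[T^2/2,T^2]$. Put

$$y_1:=\Theta^{-1}\tau\sum_{n<N}v^n,\qquad y_2:=\Theta^{-1}\tau\sum_{n<N}u^{n+1}.$$

Then $A_1y_1+A_2y_2=Az-\Theta^{-1}e^N$. As before, $[y_j-z]_j+\sqrt\tau\,\|A_jy_j\|\le C(\mathcal E+\tau)^{1/2}$ for $j=1,2$. Inequality (2.2) with $\ell=\sqrt\tau$ concludes the proof. $\square$

## References

[HH13] E. Hansen and E. Henningsson. A convergence analysis of the Peaceman–Rachford scheme for semilinear evolution equations. *SIAM J. Numer. Anal.* 51 (2013).

[HH16] E. Hansen and E. Henningsson. A full space-time convergence order analysis of operator splittings for linear dissipative evolution equations. *Commun. Comput. Phys.* 19 (2016). arXiv:1512.05931.

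[HO08] E. Hansen and A. Ostermann. Dimension splitting for evolution equations. *Numer. Math.* 108 (2008).

[HV89] W. H. Hundsdorfer and J. G. Verwer. Stability and convergence of the Peaceman–Rachford ADI method for initial-boundary value problems. *Math. Comp.* 53 (1989).

[INZ04] T. Ichinose, H. Neidhardt and V. A. Zagrebnov. Trotter–Kato product formula and fractional powers of self-adjoint generators. *J. Funct. Anal.* 207 (2004).

[ITTZ01] T. Ichinose, Hideo Tamura, Hiroshi Tamura and V. A. Zagrebnov. Note on the paper "The norm convergence of the Trotter–Kato product formula with error bound" by Ichinose and Tamura. *Comm. Math. Phys.* 221 (2001).

[LiM94] Z. Li and A. Mayo. ADI methods for heat equations with discontinuities along an arbitrary interface. *Proc. Sympos. Appl. Math.* 48, AMS, 1994.

[LM79] P.-L. Lions and B. Mercier. Splitting algorithms for the sum of two nonlinear operators. *SIAM J. Numer. Anal.* 16 (1979).

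[McL00] W. McLean. *Strongly Elliptic Systems and Boundary Integral Equations.* Cambridge University Press, 2000.

[Ni55] L. Nirenberg. Remarks on strongly elliptic partial differential equations. *Comm. Pure Appl. Math.* 8 (1955).

[NSZ20] H. Neidhardt, A. Stephan and V. A. Zagrebnov. Operator-norm convergence of the Trotter product formula on Hilbert and Banach spaces: a short survey. arXiv:2002.04483.

[PR55] D. W. Peaceman and H. H. Rachford. The numerical solution of parabolic and elliptic differential equations. *J. Soc. Indust. Appl. Math.* 3 (1955).

[PS47] W. Prager and J. L. Synge. Approximations in elasticity based on the concept of function space. *Quart. Appl. Math.* 5 (1947).

[Sch99] M. Schatzman. Stability of the Peaceman–Rachford approximation. *J. Funct. Anal.* 162 (1999).

[Th06] V. Thomée. *Galerkin Finite Element Methods for Parabolic Problems.* Second edition, Springer, 2006.

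[Ya71] N. N. Yanenko. *The Method of Fractional Steps.* Springer, 1971.

[Ze22] K. Zerulla. Analysis of a dimension splitting scheme for Maxwell equations with low regularity in heterogeneous media. *J. Evol. Equ.* 22 (2022).

[Zh15] S. Zhao. A matched alternating direction implicit (ADI) method for solving the heat equation with interfaces. *J. Sci. Comput.* 63 (2015).
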